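# A short proof that finite-dimensional polygons are crystallographic

Claude

*Autonomous unpublished manuscript*

## Introduction

A generalized $n$-gon is a geometry of points and lines whose incidence graph has diameter $n$ and girth $2n$. For $n=3$ it is a projective plane. Such geometries exist for every $n$, but additional structure restricts $n$ severely. The central result of Kramer's dissertation [Kr, 3.3.6] does this under a topological hypothesis.

**Theorem.** *Suppose that the point rows and the pencils of lines of a topological $n$-gon are locally compact, of finite positive dimensions $m$ and $m'$. Then $n\in\{3,4,6\}$. Moreover:*

- *for $n=3$ one has $m=m'\in\{1,2,4,8\}$;*
- *for $n=6$ one has $m=m'\in\{1,2,4\}$;*
- *for $n=4$ and $m,m'>1$, either $m+m'$ is odd or $m=m'\in\{2,4\}$.*

Knarr [Kn] had settled the locally euclidean case. Kramer's proof has three stages. Löwen's theorem [Lö] shows that rows and pencils are generalized manifolds and homotopy spheres. ANR theory then shows that Knarr's double mapping cylinder is a homotopy sphere. Finally, Münzner's cohomological theorem on isoparametric hypersurfaces [Mü], whose proof uses duality and $\mathbb Z_4$-coefficients, is carried over to generalized manifolds. Grove and Halperin [GH] offer another route through the last stage, by rational homotopy theory.

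The proof below uses none of these results. It needs no generalized manifolds, duality, mapping cylinders or minimal models. Three short arguments take their place.

1. Three shears deform the identity of the square of a punctured row into a map that exchanges the factors. Hence the reduced homology of a row has rank at most one (3.1).
2. If one of the two projections of the flag space is non-orientable, with fibres of dimension $k$, then rationally it behaves like an orientable bundle with fibres of dimension $2k+1$ (3.3). Thus all cases lead to one problem about graded $\mathbb Q$-algebras.
3. In that problem, too large a value of $n$ produces a derivation $\delta$ and a nilpotent element $u$ with $\delta u=1$. This is impossible in characteristic zero (4.3).

The only deep input is Adams' theorem on the Hopf invariant. As in [Kr], it serves only to bound $m$. It cannot be avoided, since the case $n=3$ determines the dimensions of real division algebras.

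Sections 1 and 2 reprove the elementary facts about polygons that we need. Section 3 proves the Theorem and recovers the cohomology rings that accompany it in [Kr]. Section 4, which is independent of the others, contains the algebra and lists the general theorems that we quote.

**Notation.** The coefficient ring $R$ is $\mathbb Z$, $\mathbb Q$ or $\mathbb Z_2$. For a graded algebra $A$, we write $A^j$ for the part of degree $j$ and $A^+$ for the part of positive degree.

## 1. Generalized polygons

We introduce Schubert cells, an addition and a multiplication. Apart from details of presentation, this material is standard; cp. [Kr, Ch. 1] and [GKK, §1].

### Perspectivities

Let $n\ge3$. A *generalized $n$-gon* is a bipartite graph on $\mathcal V=\mathcal P\cup\mathcal L$, of diameter $n$ and girth $2n$, in which every vertex has at least three neighbours. Its edges form the flag space $\mathcal F\subseteq\mathcal P\times\mathcal L$, with projections $\mathrm{pr}_1,\mathrm{pr}_2$. The set $\mathcal V_v$ of neighbours of $v$ is a *panel*. It is a *point row* if $v\in\mathcal L$ and a *pencil* if $v\in\mathcal P$.

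A chain $(v_0,\dots,v_k)$ of successively adjacent vertices is *proper* if $v_i\ne v_{i+2}$ for all $i$. For $k\le n$, such a chain realizes the distance $d(v_0,v_k)$ and lies on a circuit of length $2n$. For $k<n$ it is the only shortest chain between its ends.

Vertices at distance $n$ are *opposite*. If $d(u,v)=n-1$, let $f(u,v)$ be the neighbour of $v$ nearest to $u$. All other neighbours of $v$ are opposite $u$. For opposite $u,v$, the *perspectivity*
$$[v,u]:\mathcal V_u\to\mathcal V_v,\qquad z\mapsto f(z,v)$$
is a bijection with inverse $[u,v]$.

Two vertices $u,v$ of the same type have a common opposite. Indeed, if $z$ is opposite $u$ and $d(z,v)\le n-2$, we can walk two steps away from $v$ and arrive at another vertex opposite $u$.

From now on the polygon is *topological*: $\mathcal P$ and $\mathcal L$ carry topologies for which $f$ is continuous. Panels of the same type are then homeomorphic. For odd $n$, all panels are homeomorphic.

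### Schubert cells

For adjacent $u_0,u_1$ and $1\le k\le n$, let $G_k(u_0,u_1)$ be the space of proper chains $(u_0,u_1,\dots,u_{k+1})$.

**1.1 Lemma.** *The space $G_k(u_0,u_1)$ is homeomorphic to a product of $k$ punctured panels of alternating types. A chain in it depends continuously on its last flag, and for $k<n$ on its last vertex.*

*Proof.* Fix a proper chain $(u_{1-n},\dots,u_0,u_1)$. For $1\le j\le k$, the vertex $u_j$ is opposite the fixed vertex $u_{j-n}$. The perspectivity between them identifies the possible choices of $u_{j+1}$ with $\mathcal V_{u_{j-n}}-\{u_{j-n+1}\}$. This gives the coordinates. The chain is recovered from its end by $u_{j-1}=f(u_{j-n+1},u_j)$, valid for $j\le n$. ∎

Fix a flag $(o,\ell)$ and put
$$\mathcal F_0=\{(o,\ell)\},\quad \mathcal P_k=\mathrm{pr}_1\mathcal F_k,\quad \mathcal L_k=\mathrm{pr}_2\mathcal F_k,\quad \mathcal F_{k+1}=\mathrm{pr}_1^{-1}\mathcal P_k\cup\mathrm{pr}_2^{-1}\mathcal L_k .$$
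Then $\mathcal P_k\cup\mathcal L_k$ consists of the vertices at distance at most $k$ from $\{o,\ell\}$. In particular $\mathcal P_{n-1}=\mathcal P$, $\mathcal L_{n-1}=\mathcal L$ and $\mathcal F_n=\mathcal F$.

**1.2 Corollary.** *For $0<k<n$, the set $\mathcal F_k-\mathcal F_{k-1}$ is the disjoint union of*
$$U_k=\mathcal F_k-\mathrm{pr}_1^{-1}\mathcal P_{k-1}\quad\text{and}\quad U_k'=\mathcal F_k-\mathrm{pr}_2^{-1}\mathcal L_{k-1}.$$
*These are products of $k$ punctured panels, and they project homeomorphically onto $\mathcal P_k-\mathcal P_{k-1}$ and $\mathcal L_k-\mathcal L_{k-1}$, respectively. The set $\mathcal F-\mathcal F_{n-1}$ is a product of $n$ punctured panels of alternating types.*

*Proof.* A vertex at distance $k$ from $\{o,\ell\}$ is the end of exactly one chain in $G_k(o,\ell)\cup G_k(\ell,o)$. The last flags of these chains make up $\mathcal F_k-\mathcal F_{k-1}$. One of the two families ends in points, the other in lines. The flags outside $\mathcal F_{n-1}$ are the last flags of the chains in $G_n(o,\ell)$. Now apply 1.1. ∎

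### The algebraic operations

Let $0,\infty$ be distinct elements of a panel $S$, and put $K=S-\{\infty\}$. Choose a circuit $(v_i)$, $i \bmod 2n$, with $S=\mathcal V_{v_0}$, $v_1=0$ and $v_{-1}=\infty$. For $z$ opposite both $v_0$ and $v_{-2}$, the homeomorphism
$$h_z=[v_{-2},z][z,v_0]:S\to\mathcal V_{v_{-2}}$$
fixes $\infty$. Both operations arise by varying $z$.

Choose $b\in\mathcal V_\infty-\{v_0,v_{-2}\}$. For $y\in K$, the vertex $a=f(y,v_n)$ is opposite $\infty$ and has distance $n-2$ from both $y$ and $v_{-3}$. Its neighbour $z(y)=f(b,a)$ satisfies $f(z(y),\infty)=b$. So $z(y)$ is opposite $v_0$ and $v_{-2}$, and $h_{z(y)}(y)=v_{-3}$. Put
$$x-y=h_{z(0)}^{-1}h_{z(y)}(x),\qquad x+y=h_{z(y)}^{-1}h_{z(0)}(x).$$
These operations are continuous, and
$$x-0=x,\qquad 0+y=y,\qquad (x-y)+y=x,\qquad x-y=0\iff x=y. \tag{1}$$
The map $x\mapsto x-y$ is a homeomorphism of $S$ fixing $\infty$ and sending $y$ to $0$. Since $\infty$ was arbitrary, the homeomorphism group of $S$ is doubly transitive.

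Next put $K'=\mathcal V_{v_{n-1}}-\{v_n\}$ and $0'=v_{n-2}$, and choose $1\in K'-\{0'\}$. For $t\in K'$ define
$$x\cdot t=f(f(h_1(x),t),v_0)\quad(x\ne\infty),\qquad x/t=h_1^{-1}f(f(x,t),v_{-2})\quad(x\neq0).$$
Both are continuous in $(x,t)$. For $t\ne0'$ they are given by the mutually inverse homeomorphisms $h_t^{-1}h_1$ and $h_1^{-1}h_t$, which fix $0$ and $\infty$. For $t=0'$ we have $f(h_1(x),t)\ne v_{n-3}$ in the first formula and $f(x,t)=v_{n-3}$ in the second. So both are defined there too, and
$$x\cdot1=x,\qquad x\cdot0'=0\cdot t=0,\qquad x/0'=\infty. \tag{2}$$

## 2. Topological polygons

*From now on we assume the hypotheses of the Theorem.* The two propositions of this section are known; cp. [GKK, §1] and [Kr, Ch. 2]. The argument for openness in 2.2 is the one used in [Kr].

**2.1 Proposition.** *Every panel $S$ is compact, metrizable and locally contractible. For a suitable choice of $1$, there is an arc from $0'$ to $1$ in $K'$. If we identify it with $[0,1]$, then $x\cdot t$ is a contraction of $K$.*

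*Proof.* Each step applies to all panels, hence to $K'$ as well as to $K$. We use the facts in 4.5(a).

Since $\dim S>0$, the topology is neither indiscrete nor discrete. By double transitivity, points are closed and not isolated. The diagonal of $K$ is the zero set of $x-y$, so $K$ is Hausdorff. As $\infty$ is arbitrary, so is $S$.

A compact neighbourhood in $K'$ is infinite. By homogeneity, $0'$ therefore lies in the closure of a countable set $E\subseteq K'-\{0'\}$. Let $Q\subseteq K$ be a compact neighbourhood of $0$. By (2), the sets $Q\cdot t$ with $t\in E$ form a neighbourhood basis of $0$, and the compact sets $\{x\in K\mid x\cdot t\in Q\}$ with $t\in E$ cover $K$. Thus $K$ is $\sigma$-compact with a $G_\delta$ diagonal. Its compact subsets are metrizable, so $K$ and $S$ are second countable and metrizable.

Having positive dimension, $K'$ contains a nondegenerate continuum $T$, and we may assume $0'\in T$. Then $Q\cdot T$ is a compact connected neighbourhood of $0$. Using it in place of $Q$ shows that $K$ is locally connected. The same holds for $K'$, which therefore contains an arc starting at $0'$. Take its other end as $1$. The resulting contraction fixes $0$, so $S$ is locally contractible at $0$, and hence everywhere.

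Finally, let $W$ be an open neighbourhood of $\infty$ with compact closure. For $x\notin W\cup\{0\}$, the path $t\mapsto x/t$ joins $\infty$ to $x$, so it meets $\partial W$ at some $t>0$. Hence $S=\overline W\cup\{0\}\cup(\partial W\cdot[0,1])$ is compact. ∎

**2.2 Proposition.** *The spaces $\mathcal P,\mathcal L,\mathcal F$ are compact, Hausdorff, path-connected and locally contractible. The sets $\mathcal P_k,\mathcal L_k,\mathcal F_k$ are compact. The maps $\mathrm{pr}_1$ and $\mathrm{pr}_2$ are locally trivial bundles, with pencils and point rows as their respective fibres.*

*Proof.* We first show that the set $O(v)$ of vertices opposite $v$ is open. Let $z\in O(v)$. The vertices of the type of $z$ outside $O(v)$ are covered by finitely many sets
$$X=\{x\mid d(x,v)=k,\ d(x,u)=k+1\},$$
where $u$ is one of two fixed neighbours of $v$, and $n-k\ge2$ is even. Extend $(v,u)$ to a proper chain of length $n-k-1$ in which every vertex of the type of $v$ is opposite $z$. This is possible because each vertex has three neighbours. Let $w',w$ be its last two vertices. Then $f(\,\cdot\,,w)$ is defined on $X\cup\{z\}$, and takes the value $w'$ on $X$ but not at $z$. Hence $z\notin\overline X$, and $O(v)$ is open.

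By 1.1, $O(v)$ is a product of $n-1$ punctured panels. Any two vertices of the same type lie in a common $O(v)$. Over $O(v)$, the relevant projection is trivialized by $(x,s)\mapsto(x,f(s,x))$, $s\in\mathcal V_v$. This proves everything except compactness. Bundle projections with compact fibres are proper, so the sets $\mathcal F_k$ are compact by induction. ∎

## 3. Finite-dimensional polygons

We show that panels are homology spheres (3.1), and describe $H^*(\mathcal F)$ additively (3.2) and as a module over $H^*(\mathcal P)$ and $H^*(\mathcal L)$ (3.3). The Theorem then follows from the algebraic result 4.4. For closed subsets we use Čech cohomology. On panels and on $\mathcal P,\mathcal L,\mathcal F$ it agrees with singular cohomology.

The conclusion of 3.1 is known from [Lö] and [Kr]. The first half of our proof imitates the familiar factorization of a quarter turn into three shears. The second half is a minimal membrane argument in the manner of Bing and Borsuk [BB]. Proposition 3.2 is the cohomological content of Knarr's construction. The degree $2m'+1$ in 3.3 also appears in the tables of [GH].

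### Homology of the panels

**3.1 Theorem.** *A panel $S$ of dimension $s$ has the integral homology and cohomology of an $s$-sphere.*

*Proof.* Take coefficients in any field and put $V=H_*(K,K-\{0\})$. Since $S-\{0\}$ is contractible, excision gives $V\cong\tilde H_*(S)$. Consider the three homotopies that send $(x,y)\in K\times K$ to
$$(x-y\cdot t,\ y),\qquad (x-y,\ (x-y)\cdot t+y),\qquad (x\cdot(1-t)-y,\ x).$$
By (1) and (2), they take the value $(0,0)$ only for $x=y=0$. In succession they give
$$(x,y)\simeq(x-y,y)\simeq(x-y,x)\simeq(\iota y,x),\qquad\text{where } \iota y=0-y.$$
The homology of $(K\times K,\,K\times K-\{(0,0)\})$ is $V\otimes V$. Therefore
$$u\otimes v=\pm\,\iota_*v\otimes u$$
for all homogeneous $u,v\in V$. This forces $\dim V\le1$.

The integral homology of $S$ is finitely generated in each degree. By universal coefficients, $\tilde H_*(S;\mathbb Z)$ is free of total rank at most one. It remains to show that $H^s(S;\mathbb Z)\ne0$.

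Suppose that this group vanishes. By 4.5(c), $H^s(Y;\mathbb Z)=0$ for every closed $Y\subseteq S$, and some closed $X\neq\emptyset$ carries a class $\xi\in\tilde H^{s-1}(X;\mathbb Z)$ that does not extend to $S$. By continuity and Zorn's lemma, there is a minimal closed $M\supseteq X$ to which $\xi$ does not extend.

Choose $\infty\in M-X$. Then $X$ contracts within the compact set $Y=X\cdot[0,1]$, which misses $\infty$. By minimality, $\xi$ extends to $M\cap Y$. Since $H^s(M\cup Y)=0$, the Mayer–Vietoris sequence writes this extension as the sum of a reduced class from $M$ and one from $Y$. The latter vanishes on $X$. So $\xi$ extends to $M$, a contradiction. ∎

### Cohomology of the flag space

Put
$$A=H^*(\mathcal P;R),\qquad B=H^*(\mathcal L;R),\qquad C=H^*(\mathcal F;R),\qquad N=n(m+m')/2.$$

**3.2 Proposition.** *The projections embed $A$ and $B$ in the finitely generated $R$-module $C$, and*
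$$C=R\oplus A^+\oplus B^+\oplus R\,\omega,\qquad\deg\omega=N.$$

*Proof.* By 3.1 and the Künneth formula, the compactly supported cohomology of a product of punctured panels is a single copy of $R$. Its degree is the sum of their dimensions. By 1.2, $C$ is thus finitely generated, and $H^*(\mathcal F,\mathcal F_{n-1})$ is a copy of $R$ in degree $N$. (Recall that $m=m'$ for odd $n$.)

For $0<k<n$, 1.2 also shows that the projections induce an isomorphism
$$H^*(\mathcal P_k,\mathcal P_{k-1})\oplus H^*(\mathcal L_k,\mathcal L_{k-1})\to H_c^*(U_k)\oplus H_c^*(U_k')=H^*(\mathcal F_k,\mathcal F_{k-1}).$$
By induction and the five lemma, $\tilde H^*(\mathcal P_k)\oplus\tilde H^*(\mathcal L_k)\to\tilde H^*(\mathcal F_k)$ is an isomorphism for $k<n$. For $k=n-1$ it factors through $\tilde H^*(\mathcal F)$, and so it splits the exact sequence of $(\mathcal F,\mathcal F_{n-1})$. ∎

Call a projection *orientable* if its monodromy acts trivially on the integral cohomology of the fibre.

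**3.3 Proposition.**

(i) *If $\mathrm{pr}_1$ is orientable or $R=\mathbb Z_2$, then $C$ has an $A$-basis $1,y$ with $\deg y=m'$.*

(ii) *If $\mathrm{pr}_1$ is not orientable, then $m=1$, and for $R=\mathbb Q$ there is an $A$-basis $1,y$ of $C$ with $\deg y=2m'+1$.*

*The dual statements hold for $\mathrm{pr}_2$ and a $B$-basis $1,x$.*

*Proof.* Let $\mathcal O$ be the local system on $\mathcal P$ formed by the groups $H^{m'}(\text{fibre};R)$. Its monodromy is $\pm1$. For $\mathcal M=R$ or $\mathcal M=\mathcal O$, the spectral sequence of $\mathrm{pr}_1$ has two rows. It yields the Gysin sequence
$$\cdots\to H^{j-m'-1}(\mathcal P;\mathcal M\otimes\mathcal O)\to H^j(\mathcal P;\mathcal M)\to H^j(\mathcal F;\mathcal M)\to H^{j-m'}(\mathcal P;\mathcal M\otimes\mathcal O)\to\cdots,$$
whose maps are $A$-linear up to sign. For $\mathcal M=R$ it reduces, by 3.2, to
$$0\to A\to C\to H^{*-m'}(\mathcal P;\mathcal O)\to0. \tag{3}$$
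This proves (i).

In case (ii), the monodromy is a nonzero class in $H^1(\mathcal P;\mathbb Z_2)$. By 3.2, its pullback to $\mathcal F$ does not come from $\mathcal L$. Let $S$ be a fibre of $\mathrm{pr}_2$. The exact sequence $\pi_1S\to\pi_1\mathcal F\to\pi_1\mathcal L\to1$ shows that the class is nonzero on $S$. Hence $m=1$ by 3.1.

Now let $R=\mathbb Q$. The system $\mathcal O$ is trivial on the contractible sets $S-\{0\}$ and $K$. By excision, the sequence of the pair $(S,S-\{0\})$ reduces to
$$0\to H^0(S;\mathcal O)\to\mathbb Q\to\mathbb Q\to H^1(S;\mathcal O)\to0,$$
and all higher groups vanish. As $\mathcal O$ is nontrivial on $S$, we have $H^0(S;\mathcal O)=0$. Hence $H^*(S;\mathcal O)=0$, and the spectral sequence of $\mathrm{pr}_2$ gives $H^*(\mathcal F;\mathcal O)=0$.

The Gysin sequence for $\mathcal M=\mathcal O$ now says that $H^*(\mathcal P;\mathcal O)$ is a free $A$-module on one generator of degree $m'+1$. Insert this in (3). ∎

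### The values of $n$, $m$ and $m'$

**3.4 Proof of the Theorem.** Let $R=\mathbb Q$. By 3.2 and 3.3, $(C,A,B)$ is an admissible triple in the sense of 4.1. Put $p=\deg x$, $q=\deg y$ and $\nu=2N/(p+q)$. Up to duality there are three cases.

| non-orientable projections | consequence | $(p,q)$ | $\nu$ |
|---|---|---|---|
| none | | $(m,m')$ | $n$ |
| $\mathrm{pr}_1$ only | $m=1$ | $(1,\,2m'+1)$ | $n/2$ |
| both | $m=m'=1$ | $(3,3)$ | $n/3$ |

In the last two cases $p$ and $q$ are odd, so $\nu\in\{1,2\}$ by 4.4. This gives $n=4$ in the second case and $n\in\{3,6\}$ in the third. In the first case, 4.4 says that either $n=4$ and $m+m'$ is odd, or $n\in\{3,4,6\}$ and $m=m'$ is even.

It remains to bound $m$ when $m=m'$ is even. Both projections are then orientable, so we may apply 4.2 with $R=\mathbb Z$. It gives a basis $a_0,\dots,a_{n-1}$ of $H^*(\mathcal P;\mathbb Z)$, with $\deg a_k=km$, and integers $\alpha,\alpha'$. Tensoring with $\mathbb Q$ and using 4.4, we get $\alpha\alpha'=1,2,3$ for $n=3,4,6$, respectively.

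Up to duality, $\alpha=\pm1$. Then $x^2=\alpha a_2$ is nonzero modulo $2$, so $m\in\{2,4,8\}$ by Adams' theorem 4.5(d).

For $n>3$, the class $x^3=\alpha(\alpha\alpha'-1)a_3$ is nonzero modulo $3$. If $m=8$, the reduced powers modulo $3$ give $x^3=P^4x=P^1P^3x$. This vanishes because $H^{20}(\mathcal P;\mathbb Z_3)=0$. Hence $m\in\{2,4\}$. ∎

### The cohomology rings

The rings listed in [Kr, 6.4] can now be read off. As in 4.1, we take $x\in A$ and $y\in B$.

**3.5 Corollary.**

(i) *Let $m\ne m'$. Take $R=\mathbb Z_2$, or $R=\mathbb Z$ if both projections are orientable. Then $A$ and $B$ have bases $1,x,a,xa$ and $1,y,b,yb$, with $xy=a+b$ and $x^2=y^2=a^2=b^2=0$.*

(ii) *Let $m=m'$. Take $R=\mathbb Z$ if $m>1$, and $R=\mathbb Z_2$ if $m=1$. Up to duality, the rings are described by 4.2 with the following constants.*

| $n$ | $c_1,\dots,c_{n-1}$ | $c'_1,\dots,c'_{n-1}$ |
|---|---|---|
| 3 | 1, 1 | 1, 1 |
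| 4 | 1, 1, 1 | 1, 2, 1 |
| 6 | 1, 1, 2, 1, 1 | 1, 3, 2, 3, 1 |

*Proof.* (i) Here $n=4$. By (4) below, $A$ is free with one generator in each of the degrees $0,m,m+m',2m+m'$, and dually for $B$. Write $xy=a+b$ with $a\in A$ and $b\in B$. The four squares vanish for degree reasons. Since $\partial a=y$, the element $a$ generates $A^{m+m'}$. Multiplication by $x$ is exact on $A$, as in the proof of 4.4, so $xa$ generates $A^{2m+m'}$. The argument for $B$ is dual.

(ii) For $m>1$, change the sign of $y$ if necessary to get $\alpha=1$, and use (7).

Let $m=1$. If $x^2=\mathrm{Sq}^1x$ vanishes, then $x$ lifts to $H^1(\mathcal F;\mathbb Z_4)$. On a fibre $S$ of $\mathrm{pr}_2$, the lift is a monodromy invariant generator of $H^1(S;\mathbb Z_4)$, so $\mathrm{pr}_2$ is orientable. Thus $\alpha=1$ whenever $\mathrm{pr}_2$ is non-orientable, and dually. By 3.4 we get $\alpha=\alpha'=1$ for $n=3,6$. For $n=4$ we get $\alpha=1$ up to duality, and then $c_4=0$ gives $\alpha'=0$.

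The table shows that $A$ is generated by $x$ and at most one further class, of degree $N/2$, whose square vanishes since $A^N=0$. The same holds for $B$ with $y$. So (6) determines all products in $A$, $B$ and $C=A\oplus yA$. ∎

## 4. Miscellanies

The two conditions in 4.1 are also the starting point of Münzner's calculation [Mü]. The maps $\partial,\partial'$ play the role of the divided difference operators of Schubert calculus. The recursion (7) is well known for flag varieties of rank two; see [Ki, §10].

### Graded algebras

**4.1 Definition.** Let $C$ be a non-negatively graded, graded-commutative $R$-algebra, finitely generated as a module, with graded subalgebras $A,B$. Let $p,q,N>0$. We call $(C,A,B)$ an *admissible triple of type $(p,q,N)$* if

- $C=R\oplus A^+\oplus B^+\oplus R\,\omega$, where $R\,\omega\cong R$ and $\deg\omega=N$;
- $C$ has a $B$-basis $1,x$ and an $A$-basis $1,y$, where $\deg x=p$ and $\deg y=q$.

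If $N>p+q$, we may replace $x$ by its component in $A$, and $y$ by its component in $B$. We always do so.

Define $\partial:C\to B$ by $u-x\,\partial u\in B$, and $\partial':C\to A$ by $u-y\,\partial'u\in A$. These maps are onto, with kernels $B$ and $A$. They therefore induce isomorphisms
$$\begin{aligned}A^j&\cong B^{j-p},& B^j&\cong A^{j-q}&&(0<j\ne N),\\ A^N\oplus R&\cong B^{N-p},& B^N\oplus R&\cong A^{N-q}.\end{aligned}\tag{4}$$

For $R=\mathbb Q$, the Poincaré polynomials satisfy $(1+t^q)P_A=(1+t^p)P_B=P_A+P_B-1+t^N$. Hence
$$P_A(t)=\frac{(1+t^p)(1-t^N)}{1-t^{p+q}}. \tag{5}$$
In particular $A^j=0$ for $j\geq N$, and $\nu=2N/(p+q)=\dim A$ is an integer.

**4.2 Lemma.** *Let $p=q$ and $N=\nu p$ for an integer $\nu>2$. Assume that $p$ is even or $R=\mathbb Z_2$. Then $A$ and $B$ have bases $a_k$ and $b_k$ of degree $kp$, $0\le k<\nu$, beginning with $1,x$ and $1,y$. There are constants $c_k,c_k'\in R$, $0\le k\le\nu$, such that for $0<k<\nu$*
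$$\begin{aligned}xa_{k-1}&=c_ka_k,& xb_{k-1}&=a_k+c_{k-1}b_k,\\ yb_{k-1}&=c'_kb_k,& ya_{k-1}&=b_k+c'_{k-1}a_k.\end{aligned}\tag{6}$$
*They satisfy $c_0=c'_0=c_\nu=c'_\nu=0$ and $c_1=c_1'=1$. With $\alpha=c_2$ and $\alpha'=c'_2$, one has*
$$c_{k+1}=\alpha c'_k-c_{k-1},\qquad c'_{k+1}=\alpha'c_k-c'_{k-1}. \tag{7}$$

*Proof.* By (4), the conditions $a_0=b_0=1$, $\partial a_k=b_{k-1}$ and $\partial'b_k=a_{k-1}$ define bases, and $A^N=B^N=0$. Thus $C$ is commutative, $\partial$ is $B$-linear and $\partial'$ is $A$-linear. Define the constants by the left column of (6), and set them equal to $0$ for $k=0,\nu$. Note that $\partial(x^2)=\alpha y$.

Since $a_k-xb_{k-1}\in B$, applying $\partial$ to $xa_k=x(a_k-xb_{k-1})+x^2b_{k-1}$ gives
$$c_{k+1}b_k=a_k-xb_{k-1}+\alpha c_k'b_k.$$
Applying $\partial'$ to this equation gives $c_{k+1}=\alpha c'_k-c_{k-1}$. Substituting back gives the formula for $xb_{k-1}$. The rest follows by symmetry. ∎

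**4.3 Lemma.** *Let $R=\mathbb Q$ and $N>p+q$. Let $r\ge2$, and put $e=(r-1)p+q$ and $D=\bigoplus_kA^{ke}$. Suppose that*

- *$e$ divides $N$, and $\dim A^{ke}=1$ for $0\le ke<N$;*
- *$x^r=0$, and multiplication by $x^{r-1}$ is injective on $D$.*

*Then either $N=e$, or $e$ is odd and $N=2e$.*

*Proof.* The element $w=yx^{r-1}$ has degree $e$ and satisfies $xw=w^2=0$. Multiplication by $w$ is injective on $D$, because multiplication by $y$ is injective on $A$. Also $wD\cap B=0$, because multiplication by $x$ kills $wD$ and is injective on $B$. For $0<ke<N$, the subspace $B^{ke}$ has codimension one in $C^{ke}$, so
$$C^{ke}=B^{ke}\oplus wA^{(k-1)e}.$$
Consequently, each $u\in D$ determines a unique $Tu\in D$ with $u-w\,Tu\in B$.

Multiply two such expressions. Since $B$ is a subalgebra and $w^2=0$, we obtain
$$T(uv)=(Tu)\,v+(-1)^{e\deg u}\,u\,Tv.$$
Since $A^+\cap B=0$, the map $T$ sends $A^{ke}$ isomorphically onto $A^{(k-1)e}$ for $0<ke<N$.

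Put $\delta=T$ if $e$ is even, and $\delta=T^2$ if $e$ is odd. Then $\delta$ is a derivation of even degree. If the conclusion fails, there is an element $u\in D$ of positive even degree with $\delta u=1$. Then $\delta^k(u^k)=k!\neq0$ for all $k$. But $u$ is nilpotent. ∎

**4.4 Theorem.** *For an admissible triple over $\mathbb Q$, the number $\nu=2N/(p+q)$ is an integer. If $\nu>2$, then one of the following holds:*

(i) *$p+q$ is odd and $\nu=4$;*

(ii) *$p=q$ is even, and $(\nu,\alpha\alpha')$ is $(3,1)$, $(4,2)$ or $(6,3)$.*

*Proof.* Integrality was noted after (5). Let $\nu>2$, so that $N>p+q$.

Suppose first that $x^2=0$; the case $y^2=0$ is symmetric. Multiplication by $x$ makes $C=B\oplus xB$ an exact complex. Its direct summand $A$ in $C=A\oplus yA$ is then exact too. So the kernel of $x$ on $A$ is $xA$, and its Poincaré polynomial is
$$\frac{t^pP_A(t)}{1+t^p}=t^p\,\frac{1-t^N}{1-t^{p+q}}.$$
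Hence $p+q$ divides $N$, and the kernel vanishes in all degrees divisible by $p+q$. By (5), Lemma 4.3 applies with $r=2$. It gives (i).

Now suppose that $x^2\ne0\ne y^2$. Then $p$ and $q$ are even. If $p<q$, then $A^{2p}=0$ by (5), which is impossible. By symmetry, $p=q$. So 4.2 applies, with $\alpha\alpha'\ne0$.

Write $\alpha\alpha'=(\zeta+\zeta^{-1})^2$ with $\zeta\in\mathbb C$, and put $[k]=\zeta^{k-1}+\zeta^{k-3}+\dots+\zeta^{1-k}$. The solution of (7) is
$$c_k=c_k'=[k]\quad(k\text{ odd}),\qquad c_k/\alpha=c'_k/\alpha'=[k]/[2]\quad(k\text{ even}).$$
Since $c_\nu=0$, the number $\zeta^2$ is a root of unity whose order $r>1$ divides $\nu$. Therefore $\alpha\alpha'-2=\zeta^2+\zeta^{-2}$ is a rational algebraic integer strictly between $-2$ and $2$. It follows that $(r,\alpha\alpha')$ is $(3,1)$, $(4,2)$ or $(6,3)$.

Moreover, $c_k=0$ exactly when $r$ divides $k$. By (6), $x^r=0$ and $x^{r-1}a_{kr}\ne0$ for $kr<\nu$. Lemma 4.3 applies with the even number $e=rp$, and gives $\nu=r$. ∎

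### Quoted results

**4.5** Besides basic singular theory (the Künneth and universal coefficient theorems, the Serre spectral sequence with local coefficients, and the Steenrod operations), we have used the following.

(a) A compact Hausdorff space with a $G_\delta$ diagonal is metrizable. A $\sigma$-compact metrizable space of positive dimension contains a nondegenerate continuum, and removing a point leaves its dimension positive. A locally compact, locally connected metrizable space is locally arcwise connected. See [En].

(b) On compact Hausdorff pairs, Čech cohomology is continuous, has Mayer–Vietoris sequences for closed subsets, and satisfies $H^*(X,Y)=H_c^*(X-Y)$ and the Künneth formula. On a locally contractible compact Hausdorff space it agrees with singular cohomology, and the homology of such a space is finitely generated in each degree. See [Sp, Ch. 6] and [Br, Ch. II].

(c) (Alexandroff) Let $S$ be compact and metrizable, of finite dimension $s$. Then $H^{s+1}(S,Y;\mathbb Z)=0$ for all closed $Y$, and $H^s(S,X;\mathbb Z)\ne0$ for some closed $X$. See [HW, Ch. VIII].

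(d) (Adams) Let $m>0$, and let $X$ be a space with $H^j(X;\mathbb Z_2)=0$ for $m<j<2m$. If some class in $H^m(X;\mathbb Z_2)$ has nonzero square, then $m\in\{1,2,4,8\}$. This is the decomposability of $\mathrm{Sq}^m$, for all other $m$, by primary or secondary operations [Ad].
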